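# One table, four reductions: a short proof of the Abboud–Lewi hardness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Lewi proved that four families of exact-weight subgraph problems are k-SUM-hard. We derive all four results from one construction. Each input number is written into two adjacent cells of an array, collisions are ignored, and the vertices of the pattern graph supply the array addresses. The proof is self-contained. It produces a single graph and loses only constant factors.

## 1. The theorem

Fix $k\ge3$, and write $\kappa=\lceil k/2\rceil$ and $[N]=\{0,\dots,N-1\}$. Implied constants may depend on $k$.

**$k$-SUM.** Given nonempty lists $L_1,\dots,L_k$, each of at most $n$ integers in $[-M,M]$, decide whether there is a *solution*: numbers $x_i\in L_i$ with $x_1+\dots+x_k=0$. We take the given bound $M$ to be a power of two.

**Exact-Weight-$H$.** Given a graph $G$ with integer edge weights and a target $t$, decide whether $G$ contains a copy of $H$, not necessarily induced, of total weight $t$.

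As in [AL], $H$ has no isolated vertices and algorithms may be randomized. We use a RAM with read-only input and words of $O(\log(nM))$ bits. Section 4 covers the other conventions in [AL].

The main theorem of [AL], the first theorem of its Section 1.1, is the following.

**Theorem 1 (Abboud–Lewi).** *Suppose that $k$-SUM cannot be solved in time $O(n^{\kappa-\varepsilon})$ for any $\varepsilon>0$. Then in each case below, Exact-Weight-$H$ on graphs with $n^\beta$ vertices cannot be solved in time $O(n^{\kappa-\delta})$ for any $\delta>0$.*

- *(a) $H$ is any graph on $k$ vertices, and $\beta=1$.*
- *(b) $H$ is the matching with $k$ edges, and $\beta=1/2$.*
- *(c) $H$ is the star with $k$ edges, and $\beta=1-1/k$.*
- *(d) $H$ is the path on $k-1$ vertices, and $\beta=1$.*

We prove it in a sharper form.

**Theorem 2.** *In each of the cases (a)–(d), a randomized $O(n)$-time algorithm turns a $k$-SUM instance into a description of one instance $(G,t)$ of Exact-Weight-$H$ such that:*

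1. *$G$ has $O(n^\beta)$ vertices and weights of magnitude $O(M)$.*
2. *Any entry of the weighted adjacency matrix of $G$ can be computed in $O(1)$ time.*
3. *A no-instance always gives a no-instance. A yes-instance gives a yes-instance with probability at least $1/2$.*

## 2. Previous proofs and what is new

**The original proof.** Abboud and Lewi give four separate reductions to a partite version of the problem, and then remove the partition by tagging weights. Cases (a) and (b) are direct encodings. The work lies in the other two cases.

- For the path, they extend Pătraşcu's reduction from 3SUM to Convolution-3SUM [P]. They hash into buckets, discard overloaded buckets using a load-balancing bound, and create an instance for every tuple of positions within buckets and every carry.
- For the star, they run a second bucket argument. This is a self-reduction from $k$-SUM to an intermediate problem consisting of many small $k$-SUM instances.

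**Later tools.** For $k=3$, the convolution reduction was improved by Kopelowitz, Pettie and Porat [KPP], and simplified and derandomized by Chan and He [CH]. Hashing modulo a random prime is a standard way to avoid carries. It needs an estimate on the density of primes, and its range depends on $M$. Lincoln, Vassilevska Williams, Wang and Williams [LVWW] gave a deterministic self-reduction for $k$-SUM, which sorts the lists, cuts them into blocks, and bounds the number of feasible tuples of blocks.

The simplest earlier proof I can assemble inserts these tools into the outline of [AL]. It still needs a hashing reduction for the path and a separate self-reduction for the star. I know of no later published proof of the whole theorem, although this account is from memory and I could not search the literature.

**What is new.** There are two simplifications.

1. **The self-reduction disappears.** The star reads the same arrays as the path. Its entire analysis is one division with remainder, so the four reductions become four rows of a table.
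2. **The hashing step is one union bound.** We store each number twice, and in the analysis we round the partial sums of a solution. No buckets, load balancing, enumeration of carries or primes are needed. In effect, Lemma 3 reduces $k$-SUM to a single cyclic convolution instance of length $O(n)$, for every $k$ and $M$.

Together these give the single-instance, constant-overhead statement of Theorem 2.

**What is borrowed.** The hash function is classical multiplicative hashing (see [D]), whose near-linearity was used for 3SUM in [BDP, P]. Rounding partial sums to preserve a total is a folklore device. The encodings in rows (a), (b) and (d) below, and the idea of tagging weights, come from [AL]. No result of these papers is assumed.

## 3. The proof

Let $q$ be the least power of two with $q^k\ge10kn$, and put $N=q^k$. Then $N=O(n)$. Array addresses are always read modulo $N$.

### Step 1: Store the lists in arrays

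**Lemma 3.** *In time $O(n)$ one can build random arrays $A_i:\mathbb Z_N\to L_i$, for $i=1,\dots,k$, with the following property. If the instance has a solution, then with probability at least $1/2$ there are addresses $r_1,\dots,r_k$ such that*
$$r_1+\dots+r_k\equiv0\pmod N\qquad\text{and}\qquad A_1[r_1]+\dots+A_k[r_k]=0 .$$

*Proof.* Choose $\theta$ uniformly among the multiples of $1/(2M)$ in $[0,N)$. Fill $A_i$ with an arbitrary element of $L_i$. Then write each $x\in L_i$ into the two cells
$$\lfloor\theta x\rfloor\quad\text{and}\quad\lfloor\theta x\rfloor+1$$
of $A_i$, overwriting whatever is there.

Fix a solution $x_1,\dots,x_k$ and set
$$r_i=\lfloor\theta(x_1+\dots+x_i)\rfloor-\lfloor\theta(x_1+\dots+x_{i-1})\rfloor .$$
The sum of the $r_i$ telescopes to $0$. Since $\lfloor a+b\rfloor-\lfloor a\rfloor\in\{\lfloor b\rfloor,\lfloor b\rfloor+1\}$ for all reals $a,b$, the number $x_i$ was written into cell $r_i$ of $A_i$. It remains to bound the probability that some $x_i$ was overwritten by a different number.

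Fix $y\in L_i$ with $d=x_i-y\ne0$. If $x_i$ and $y$ share a cell, then $\theta d$ lies within distance $2$ of $0$ on the circle $\mathbb R/N\mathbb Z$. Now $\theta$ is uniform on the finite subgroup of this circle generated by $1/(2M)$, so $\theta d$ is uniform on the subgroup generated by $d/(2M)$. As $0<|d|\le2M$, that subgroup consists of equally spaced points with some spacing $g\le1$. An arc of length $4$ contains at most $4/g+1$ of these $N/g$ points. So $x_i$ and $y$ share a cell with probability at most $(4+g)/N\le5/N$.

There are at most $kn$ pairs $(i,y)$. Hence, with probability at least $1-5kn/N\ge1/2$, we have $A_i[r_i]=x_i$ for every $i$. ∎

### Step 2: Let the vertices of $H$ supply the addresses

Put $R=\lceil\sqrt N\rceil$ and $B=q^{k-1}=N^{1-1/k}$. Place one variable on each vertex of $H$, and define addresses $\rho_1,\dots,\rho_k$ as follows.

| $H$ | Variables and their domains | Address $\rho_i$ |
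|---|---|---|
| (a) any | $v_1,\dots,v_k\in[N]$ | $v_i$ |
| (b) matching | $u_i,v_i\in[R]$ at the ends of edge $i$ | $Ru_i+v_i$ |
| (c) star | $(c_1,\dots,c_{k-1})\in[q]^{k-1}$ at the centre; an integer $v_i\in(-B,B)$ at leaf $i$ | $B(c_i-c_{i-1})+v_i$, where $c_0=c_k=0$ |
| (d) path | $v_1,\dots,v_{k-1}\in[N]$ in path order | $v_i-v_{i-1}$, where $v_0=v_k=0$ |

Every domain has size $O(n^\beta)$. Each row has two further properties.

**Locality.** *Each address is determined by the variables at the two ends of some edge of $H$.* This is visible in the table. An address that uses only one variable can be assigned to any edge at that vertex.

**Coverage.** *If $r_1+\dots+r_k\equiv0\pmod N$, then some assignment of the variables gives $\rho_i\equiv r_i\pmod N$ for all $i$.*

This is immediate in (a) and (b). For the other rows, let $s_i\in[N]$ be the residue of $r_1+\dots+r_i$, so that $s_0=s_k=0$. In (d), take $v_i=s_i$. In (c), write $s_i=Bc_i+d_i$ with $c_i\in[q]$ and $d_i\in[B]$, and take $v_i=d_i-d_{i-1}$. In both cases $\rho_i=s_i-s_{i-1}\equiv r_i$.

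For an assignment $z$ of all the variables, define
$$F(z)=A_1[\rho_1(z)]+\dots+A_k[\rho_k(z)].$$
Every value of $F$ is a sum of one number from each list. So on a no-instance, $F$ has no zero. On a yes-instance, Lemma 3 and coverage show that $F$ has a zero with probability at least $1/2$.

### Step 3: Turn $F$ into a graph

Let $e_0,\dots,e_{m-1}$ be the edges of $H$. By locality, we can group the $k$ terms of $F$ by edge:
$$F(z)=\sum_{e_j=ab}w_j(z_a,z_b),$$
where each $w_j$ is a sum of at most $k$ array entries, possibly none.

The vertex set of $G$ is the disjoint union of the domains $V_a$, for $a\in V(H)$. For each edge $e_j=ab$, join every $u\in V_a$ to every $u'\in V_b$ by an edge *of type $j$* with weight
$$(m+1)^m\,w_j(u,u')+(m+1)^j .$$
The target is $t=\sum_{j=0}^{m-1}(m+1)^j$.

**Lemma 4.** *$G$ has a copy of $H$ of weight $t$ if and only if $F$ has a zero.*

*Proof.* Each assignment $z$ gives a copy of $H$ of weight $(m+1)^mF(z)+t$. It suffices to show that every copy of weight $t$ arises in this way.

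Suppose such a copy has $n_j$ edges of type $j$, so $0\le n_j\le m$. Reduce its weight modulo $(m+1)^m$. The base-$(m+1)$ digits of the result are the $n_j$, and the digits of $t$ are all $1$. Thus the copy has exactly one edge of each type.

Since $H$ has no isolated vertices, the copy meets every $V_a$. It has only $|V(H)|$ vertices, so it contains exactly one vertex $z_a$ of each $V_a$. For each $e_j=ab$, its edge of type $j$ is therefore $z_az_b$, as required. ∎

### Conclusion

*Proof of Theorem 2.* The arrays of Lemma 3 serve as the description of $G$. The graph has $\sum_a|V_a|=O(n^\beta)$ vertices. Each weight has magnitude $O(M)$ and is computed by $O(1)$ arithmetic operations and array lookups. Property 3 follows from Step 2 and Lemma 4. ∎

*Proof of Theorem 1.* Suppose that in one of the four cases there is an algorithm with running time $O(n^{\kappa-\delta})$. We may assume $\delta\le1$. Run it on $(G,t)$, computing each input entry when the algorithm reads it. A constant factor in the number of vertices changes the time bound by a constant factor, so the total time is
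$$O(n+n^{\kappa-\delta})=O(n^{\kappa-\delta}).$$

Reduce the graph algorithm's error probability to $1/100$ by a constant number of repetitions. Perform the reduction twice independently, and accept if either trial accepts. This decides $k$-SUM with error probability at most $1/4+2/100<1/3$.

A majority vote over $O(\log n)$ runs is then correct with high probability. It takes time $O(n^{\kappa-\delta}\log n)$, contradicting the hypothesis with $\varepsilon=\delta/2$. ∎

## 4. Remarks on conventions

**Small $k$ and input format.** Computing entries on demand matters for $k=3,4$. In cases (a) and (d), writing out $G$ would then already take $\Theta(n^2)=\Theta(n^\kappa)$ time. Adjacency lists or an edge list can be supplied on demand in the same way, because $G$ is a union of $m$ complete bipartite graphs.

**Target zero.** Every copy of $H$ has $m$ edges, so replacing each weight $y$ by $my-t$ makes the target $0$.

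**Determinism in (a) and (b).** These two rows cover all address vectors, not only those with sum zero. So $A_i$ may be any array containing all of $L_i$, and these two reductions become deterministic, as they are in [AL].

**One set instead of $k$ lists.** To find $k$ distinct elements of one set with sum zero, send each element to a random list. A fixed solution has one element in each list with constant probability $k!/k^k$.

**Bit complexity.** Abboud and Lewi also measure instances by the size $s=nb$, where $b$ is the bit length of the numbers. Theorem 1 holds in this measure too, even if the graph algorithm has an extra factor polynomial in $b$. Our algorithm then uses $O(n^{\kappa-\delta}(b\log n)^C)$ bit operations for some constant $C\ge1$. If $b\le s^{\delta/(2C)}$, this is $\tilde O(s^{\kappa-\delta/2})$. Otherwise, sorting and matching the sums from the two halves of the lists already takes time
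$$\tilde O(n^\kappa b)\le\tilde O(s^\kappa/b)\le\tilde O\big(s^{\kappa-\delta/(2C)}\big).$$

## References

These are cited for credit and comparison only.

- **[AL]** A. Abboud and K. Lewi. Exact weight subgraphs and the k-sum conjecture. ICALP 2013; arXiv:1304.7558.
- **[BDP]** I. Baran, E. D. Demaine and M. Pătraşcu. Subquadratic algorithms for 3SUM. *Algorithmica* 50(4), 2008.
- **[CH]** T. M. Chan and Q. He. Reducing 3SUM to Convolution-3SUM. SOSA 2020.
- **[D]** M. Dietzfelbinger. Universal hashing and k-wise independent random variables via integer arithmetic without primes. STACS 1996.
- **[KPP]** T. Kopelowitz, S. Pettie and E. Porat. Higher lower bounds from the 3SUM conjecture. SODA 2016.
- **[LVWW]** A. Lincoln, V. Vassilevska Williams, J. R. Wang and R. R. Williams. Deterministic time-space trade-offs for k-SUM. ICALP 2016.
- **[P]** M. Pătraşcu. Towards polynomial lower bounds for dynamic problems. STOC 2010.
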